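\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\edim}{emb.dim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\trdeg}{tr.deg}

\begin{document}

\title[Factorial and excellent rings in a function field]{Factorial and excellent local rings with prescribed completion in a function field}
\author{Claude}
\date{Autonomous unpublished manuscript}

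\begin{abstract}
Let $A$ be a $d$-dimensional regular local ring, essentially of finite type over an infinite perfect field $k$ and with residue field $k$. We show that every complete local $k$-algebra $T$ with residue field $k$ and depth at least two is the completion of a unique factorization domain $R$ birationally dominating $A$, once $d$ reaches an explicit bound depending on $T$. Every proper localization of $R$ is a local ring of a smooth variety, and for rings with this property the bound is optimal up to a factor of two. In characteristic zero, if $T$ is a normal isolated singularity and $d\ge 2\dim T$, then $R$ can be chosen excellent. Thus Heitmann's description of the completions of factorial rings remains valid inside a prescribed function field. In dimension one we obtain an exact classification of the completions that occur.
\end{abstract}

\maketitle

\section{Introduction}

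Good properties of a local domain place few restrictions on its completion. Lech proved that a complete local ring of positive depth containing a field is the completion of a domain \cite{Lech}. Heitmann proved that if the depth is at least two, then it is the completion of a unique factorization domain \cite{Heit93}, and he later obtained such rings with all proper localizations regular \cite{Heit94}. Loepp characterized the completions of excellent domains of characteristic zero \cite{Loepp}. These theorems account for many classical counterexamples, including Ogoma's non-catenary normal domain \cite{Ogoma}; see also \cite{Nish}. Their proofs adjoin infinitely many independent elements and give no control over the quotient field. They therefore leave open whether such rings can be met in the function field of a given variety.

This is a form of Sally's question of which rings lie between a Noetherian domain and its quotient field, a guiding problem of \cite{HRW}. For rings of dimension one much is known. Let $A$ be a local domain with quotient field $F$. Heinzer, Rotthaus and Sally showed that if $\wh A/I$ has dimension one and the associated primes of $I$ lie in the generic formal fiber, then $F\cap(\wh A/I)$ is Noetherian with completion $\wh A/I$ \cite[Corollary 1.27]{HRS}. Olberding used this to place analytically ramified stable rings over $A$, and found that their embedding dimension is bounded by $\dim A$ when $A$ is excellent and the domination is finite \cite{Olb}. In higher dimension such an intersection need not be Noetherian, and if it is, it need not have the expected completion. Flatness criteria and many individual examples are given in \cite{HRW}, and a family of analytically ramified examples in \cite{OlbCounter}.

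We prove a general existence theorem in all dimensions. Let $k$ be an infinite perfect field, and let $T$ be a complete local $k$-algebra of dimension $n$ and positive depth, with residue field $k$. For a prime $P$ of $T$ set
$$\mu(P)=\edim T_P+\dim T/P,$$
and let $\delta(T)$ be the largest value of $\mu$ at a nonmaximal prime. Our hypothesis on the integer $d$ is
\begin{equation}\tag{$*$}
d\ge 2n,\qquad\text{and}\qquad d\ge \mu(P)+\dim T/P-1\ \text{ for all nonmaximal }P.
\end{equation}
It holds if $d\ge\delta(T)+n$, and it does not involve the embedding dimension of $T$ itself. Let $A$ be any $d$-dimensional regular local ring essentially of finite type over $k$ with residue field $k$. Theorem~\ref{main} shows that under $(*)$ there is a local ring $R$ birationally dominating $A$, with completion $T$, such that:
\begin{itemize}
\item every proper localization of $R$ is a local ring of a smooth variety;
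\item $R$ is factorial if $\depth T\ge2$;
\item $R$ is excellent if $k$ has characteristic zero and $T$ is an equidimensional isolated singularity.
\end{itemize}
The first property forces $d\ge\delta(T)$ (Proposition~\ref{necessary}). Since $n\le\delta(T)$, our bound is at most twice the necessary one. For $n=1$ and $d\geq 2$ the two conditions coincide, which gives an exact classification (Corollary~\ref{dimone}). For $n\ge2$ we do not determine the least possible $d$. Among the consequences are a non-catenary factorial domain between a polynomial ring in seven variables and its quotient field, and an excellent factorial domain without a canonical module inside $\mathbb Q(x_1,\dots,x_4)$ (Example~\ref{examples}).

The constructions of Lech and Heitmann solve a linear equation by adjoining its generic solution, which raises the transcendence degree. We also adjoin the generic solution, but then cut the resulting affine bundle down to a rational section. To make this possible, we allow the map into $T$ to move slightly at each step. A general section introduces a single exceptional divisor, whose class comes from the base, and this is the source of factoriality. Controlling class groups by combining Tougeron's implicit function theorem with general sections is an idea familiar from work on geometric factorial rings \cite{PS,BN}. Our general position arguments are formal analogues of Kleiman's transversality theorem \cite{Kleiman}.

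Section 2 collects facts about complete local rings. Section 3 treats general position, and Section 4 the birational step. The main theorem is proved in Section 5 and applied in Section 6.

{\it Notation and terminology}. Local rings are Noetherian; quasilocal rings need not be. Following \cite{Olb}, a local domain $R$ \emph{finitely dominates} $(A,\m_A)$ if it dominates $A$, has the same quotient field, and $R/\m_AR$ is a finite $A$-module. We write $\kappa(P)$ for the residue field at $P$. The Koszul complex on a sequence $u$ is $K_\bullet(u;-)$, with differential $\partial$ and homology $H_\bullet(u;-)$. A statement holds for a \emph{general} point of an affine space if it holds on a nonempty Zariski open set. The empty set has dimension $-\infty$.

\section{Preliminaries on complete local rings}

Throughout, $k$ is an infinite perfect field and $T=k[[z_1,\dots,z_e]]/\mathfrak b$ has dimension $n\ge1$. Its maximal ideal is $\m$, and $U=\Spec T\setminus\{\m\}$. We let $\wh\Omega_T$ be the $T$-module generated by $dz_1,\dots,dz_e$ with the relations $df=0$, $f\in\mathfrak b$.

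\begin{lem}\label{jacobian}
For each prime $P$ of $T$, the map $PT_P/P^2T_P\to\wh\Omega_T\otimes\kappa(P)$ induced by $d$ is injective, and its target has dimension $\mu(P)$.
\end{lem}

\begin{proof}
For $\mathfrak b=0$ this is the Jacobian criterion for power series rings over a perfect field \cite[\S30]{Mat}: the Jacobian matrix of generators of $P$ has rank $\operatorname{ht}P$ modulo $P$. The general case follows on dividing both spaces by the image of $\mathfrak b$.
\end{proof}

The next lemma is a standard device from the theory of basic elements and local Bertini theorems; compare \cite{EE,Flenner}.

\begin{lem}\label{general}
Let $(\Lambda,\mathfrak M)$ be a local $k$-algebra with residue field $k$, and let $Z$ be a closed subset of $\Spec\Lambda[c_1,\dots,c_m]$. Suppose that the fiber of $Z$ over each nonmaximal prime $P$ has codimension at least $\dim\Lambda/P$ in $\mathbb A^m_{\kappa(P)}$. Then for general $c\in k^m$, the specialization $Z_c\subseteq\Spec\Lambda$ contains no nonmaximal prime.
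\end{lem}

\begin{proof}
Suppose that $\fP\in Z$ is properly contained in $\mathfrak M\Lambda[c]$. Then $P=\fP\cap\Lambda$ is nonmaximal, and $\fP/P\Lambda[c]$ has height at least $\dim\Lambda/P$. This is impossible, since $\dim\Lambda/P$ is the height of $\mathfrak M\Lambda[c]/P\Lambda[c]$. Hence the ideal of $Z$ contains $g\mathfrak M^s$ for some $s$ and some $g\notin\mathfrak M\Lambda[c]$. For general $c$, the element $g(c)$ is a unit.
\end{proof}

The following fact goes back to Eisenbud \cite{Eis}.

\begin{lem}\label{stable}
Let $F_2\xrightarrow{\alpha}F_1\xrightarrow{\beta}F_0$ be a complex of finite free $T$-modules whose middle homology has finite length. Then the same is true of every complex $(\alpha',\beta')$ congruent to it modulo a sufficiently high power of $\m$.
\end{lem}

\begin{proof}
By the Artin--Rees lemma there is $c$ such that $\ker\beta\cap\m^cF_1\subseteq\im\alpha$ and, for $i\ge c$,
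$$\im\alpha\cap\m^iF_1\subseteq\alpha(\m^{i-c}F_2),\qquad\im\beta\cap\m^iF_0\subseteq\beta(\m^{i-c}F_1).$$
Assume that the congruence holds modulo $\m^{c+1}$, and let $x\in\ker\beta'\cap\m^iF_1$ with $i\ge c$. Then $\beta x=\beta y$ for some $y\in\m^{i+1}F_1$, and $x-y=\alpha v$ for some $v\in\m^{i-c}F_2$. So $x-\alpha'v\in\ker\beta'\cap\m^{i+1}F_1$. Iterating and using Krull's intersection theorem gives $\ker\beta'\cap\m^cF_1\subseteq\im\alpha'$.
\end{proof}

\begin{lem}[Tougeron {\cite[Chapter III]{Toug}}]\label{tougeron}
Let $f\in T[[t_1,\dots,t_m]]^r$, and let $\mathfrak c$ be the ideal of $r\times r$ minors of its Jacobian matrix $J$ at $t=0$. If the entries of $f(0)$ lie in $\mathfrak c^2\m^\nu$ with $\nu\ge1$, then $f$ has a zero with entries in $\m^\nu$.
\end{lem}

\begin{proof}
For each minor $\Delta_i$ there is a matrix $M_i$ with $JM_i=\Delta_i\cdot\mathrm{id}$. Substituting $t=\sum\Delta_iy_i$ gives
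$$f(t)=J\sum_i\Delta_i\Big(y_i+\sum_jM_j\big(\epsilon_{ij}+Q_{ij}(y)\big)\Big),$$
where the $\epsilon_{ij}$ have entries in $\m^\nu$ and the $Q_{ij}$ have order at least two. The expressions in the large parentheses can be made to vanish by successive approximation.
\end{proof}

Our criterion for the Noetherian property is in the spirit of the flatness theorems of \cite{HRW}.

\begin{lem}\label{criterion}
Let $R\to T$ be a local homomorphism from a quasilocal ring, and let $u$ be a finite sequence in $R$ such that $uT$ is $\m$-primary. Suppose that $H_j(u;R)\to H_j(u;T)$ is bijective for all $j$, and that $T_P$ is flat over $R$ for all $P\in U$. Then $R$ is Noetherian and $T=\wh R$.
\end{lem}

\begin{proof}
Let $\check C$ be the extended \v Cech complex of $R$ on $u$. It is a direct limit of shifts of Koszul complexes on powers of $u$, and each of these is built from $K_\bullet(u;R)$ by finitely many cones. Hence $\check C\to\check C\otimes_RT$ is a quasi-isomorphism.

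Let $M$ be an $R$-module and $Q=M\otimes^{\mathbf L}_RT$. Then $\check C\otimes Q\simeq\check C\otimes M$. For $i\ge1$ the module $\Tor_i^R(M,T)$ is $u$-power torsion, so $\check C\otimes\tau_{\ge1}Q\simeq\tau_{\ge1}Q$. We obtain a triangle
$$\tau_{\ge1}Q\longrightarrow\check C\otimes M\longrightarrow\check C\otimes(M\otimes_RT).$$
The last two terms have no homology in positive homological degrees, so $\Tor_i^R(M,T)=0$ for $i\ge1$. Thus $T$ is faithfully flat over $R$, and $R$ is Noetherian. Since $R/uR=T/uT$, the residue fields agree and the maximal ideal of $R$ generates $\m$. Together with flatness, this gives $T=\wh R$.
\end{proof}

\section{Birational models in general position}

In this section and the next, $k$ is countable, $\depth T>0$, and $d$ satisfies $(*)$. We fix a smooth affine $k$-domain $B_0$ of dimension $d$ with quotient field $F$, and elements $u=(u_1,\dots,u_d)$ generating a maximal ideal with residue field $k$. Then $B_0$ is geometrically integral and $B_0\subseteq k[[u]]$. Any $d$ elements of $\m$ therefore determine a homomorphism $B_0\to T$. Sets of $k$-algebra homomorphisms into $T$ are given the topology of congruence modulo powers of $\m$.

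To reach uncountable fields later, we also fix a countable algebraically closed field $\wt k$ of infinite transcendence degree over $k$. A tilde denotes base change to $\wt k$, except that $\wt T=\wt k[[z]]/(\mathfrak b)$, and $\wt U$ is the punctured spectrum of $\wt T$.

\begin{lem}\label{start}
There are a homomorphism $\varphi_0:B_0\to T$ and integers $c'\ge c\ge1$ such that the following hold whenever $\varphi\equiv\varphi_0\pmod{\m^{c'}}$.
\begin{itemize}
\item[(1)] The elements $\varphi(u_i)$ lie in $\m$, and $k[[u]]\to T$ has cokernel of finite length.
\item[(2)] The images $\mathcal B_j\subseteq\mathcal Z_j$ in $K_j(u;T/\m^c)$ of the boundaries and the cycles of $K_j(\varphi(u);T)$ do not depend on $\varphi$, and $H_j(\varphi(u);T)=\mathcal Z_j/\mathcal B_j$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Lambda=T\mathbin{\wh\otimes}_kT$, and let $I$ be the kernel of the multiplication map $\Lambda\to T$. It is generated by the elements $\rho(z_i)$, where $\rho(x)=x\otimes1-1\otimes x$. Let $Q$ be a nonmaximal prime of $\Lambda$, and let $m=\dim I\otimes\kappa(Q)$. If $Q\not\supseteq I$, then $m=1$ and $\dim\Lambda/Q\le2n$. If $Q\supseteq I$, then $Q$ corresponds to some $P\in U$, and $m=\mu(P)$ because $I/I^2=\wh\Omega_T$. In both cases $(*)$ gives $d-m+1\ge\dim\Lambda/Q$. The $d$-tuples that fail to span a vector space of dimension $m\geq 1$ have codimension $d-m+1$. So by Lemma~\ref{general}, for general linear forms $\ell_1,\dots,\ell_d$ in $z$, the module $I/(\rho(\ell_1),\dots,\rho(\ell_d))$ has finite length. By Nakayama's lemma this persists when the $\ell_i$ are changed by elements of a high power of $\m$. Set $\varphi_0(u_i)=\ell_i$.

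The finite length condition implies (1). Indeed, reducing the second factor of $\Lambda$ modulo $\m$ shows that $\varphi(u)T$ is $\m$-primary, so $T$ is finite over $S=k[[u]]$. The condition now says that $T\otimes_ST\to T$ has kernel of finite length. For a nonmaximal prime $\q$ of $S$, the algebra $T\otimes_S\kappa(\q)$ is therefore isomorphic to its tensor square, and so has dimension at most one over $\kappa(\q)$. Hence $S_\q\to T_\q$ is onto.

For (2), use the Artin--Rees lemma to choose $c$ so that every cycle in $\m^cK_\bullet(\ell;T)$ is a boundary. If $c'$ is large, then $\varphi(u)=\ell\gamma$ for a matrix $\gamma$ congruent to the identity modulo $\m^c$. The exterior powers of $\gamma$ give an isomorphism of the two Koszul complexes that is the identity modulo $\m^c$.
\end{proof}

\begin{defn}
A \emph{model} is a triple $(B,X,\varphi)$ in which
\begin{itemize}
\item $B\subseteq F$ is a finitely generated $B_0$-algebra;
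\item $X\subseteq\Spec B$ is a smooth open set disjoint from $V(u)$;
\item $\varphi:B\to T$ maps $U$ into $X$, and $\varphi|_{B_0}\equiv\varphi_0\pmod{\m^{c'}}$.
\end{itemize}
For given $B$ and $X$, we write $\mathcal H(B,X)$ for the set of all such $\varphi$.
\end{defn}

The map $\varphi$ need not be injective. It maps $U$ into $X$ exactly when the image of the ideal of $\Spec B\setminus X$ generates an ideal containing a power of $\m$. By Nakayama's lemma this is an open condition, so $\mathcal H(B,X)$ is open. The next two lemmas provide enough deformations of $\varphi$. The first uses Newton's method as in \cite{Elkik}.

\begin{lem}\label{flow}
Let $B$ be an affine $k$-domain and $X\subseteq\Spec B$ a smooth open set. There is a homomorphism $\varepsilon:B\to B[[t_1,\dots,t_m]]$ of the form $\varepsilon(b)=b+\sum\theta_a(b)t_a+\cdots$ such that the derivations $\theta_a$ generate the tangent sheaf of $X$.
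\end{lem}

\begin{proof}
Composing such homomorphisms, in disjoint sets of variables, unites their sets of derivations. So it suffices to generate the tangent space at one point $x\in X$. Write $B=k[y',y'']/\mathfrak a$, where $y'$ are \'etale coordinates at $x$. Choose a tuple $f$ in $\mathfrak a$ whose Jacobian matrix $J''$ with respect to $y''$ is square, with determinant $\Delta$ not vanishing at $x$. Let $J'$ be the Jacobian with respect to $y'$, and $M$ the adjugate of $J''$. Over $B$ we have
$$f(y'+\Delta^2t,\ y''+\Delta w)=\Delta J''\big(w+MJ't+MQ(t,w)\big),$$
with $Q$ of order at least two. There is a tuple $w$ in $(t)B[[t]]$ for which the last factor vanishes. The resulting map $k[y',y'']\to B[[t]]$ has as kernel a prime between $(f)$ and $\mathfrak a$. As $\mathfrak a$ is minimal over $(f)$, the kernel is $\mathfrak a$. The derivations obtained are $\Delta^2\partial/\partial y'_a$.
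\end{proof}

\begin{lem}\label{family}
Let $(B,X,\varphi)$ be a model and $N$ an integer. There is a homomorphism $\Phi:B\to T[[s_1,\dots,s_m]]$, congruent to $\varphi$ modulo $\m^NT[[s]]$, with the following properties at each prime $\fP$ of $\wt T[[s]]$ not containing $\m$.
\begin{itemize}
\item[(1)] The contraction $\q$ of $\fP$ to $\wt B$ lies in $\wt X$.
\item[(2)] If $f_1,\dots,f_h\in\wt B$ have independent differentials at $\q$, then the $s$-gradients of the $\Phi(f_i)$ are independent modulo $\fP$.
\item[(3)] $\wt T[[s]]_\fP$ is flat over $\wt B$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Phi_0=\varphi\circ\varepsilon:B\to T[[t]]$, and let $y_l$ be algebra generators of $B$. At $t=0$, the $d\times d$ minors of $(\partial\Phi_0(y_l)/\partial t_a)$ generate an ideal containing a power of $\m$. So does the image of the ideal of $\Spec B\setminus X$. Enlarge $N$ beyond both exponents, and obtain $\Phi$ by substituting $t_a=\sum_bg_bs_{ab}$, where the $g_b$ generate $\m^N$. By Nakayama's lemma, the two ideals of $T[[s]]$ obtained by this substitution still contain a power of $\m$. Some $g_b$ lies outside $\fP$, so (1) and (2) follow.

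For (3), let $f_1,\dots,f_h$ be regular parameters of $\wt B_\q$. They have independent differentials by the Jacobian criterion. The flat map $\wt T\to\wt T[[s]]$ has regular fibers, because complete local rings are excellent. By (2), the $\Phi(f_i)$ are part of a regular system of parameters of the local ring of the fiber at $\fP$. Hence they form a regular sequence in $\wt T[[s]]_\fP$ \cite[Corollary to Theorem 22.5]{Mat}, and the local flatness criterion applies.
\end{proof}

For a tuple $\tau$ in $\m$, let $\Phi_\tau:B\to T$ be the result of setting $s=\tau$. It is congruent to $\varphi$ modulo $\m^N$.

\begin{lem}\label{tor}
Let $I$ be an ideal of $\wt B$. The $\varphi$ for which $\Tor_i^{\wt B}(\wt B/I,\wt T)$ has finite length for $1\le i\le d$ form a dense open subset of $\mathcal H(B,X)$. If $V(I)\cap\wt X$ has codimension at least $n$, then for these $\varphi$ the image of $\wt U$ misses $V(I)$.
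\end{lem}

\begin{proof}
Openness follows from Lemma~\ref{stable}, applied to a free resolution of $\wt B/I$. For density, take $\Phi$ as in Lemma~\ref{family}. We choose $\tau_1,\dots,\tau_m\in\m$ in turn so that $s_i-\tau_i$ avoids those associated primes of
$$\wt T[[s]]/(\Phi(I),s_1-\tau_1,\dots,s_{i-1}-\tau_{i-1})$$
that do not contain $\m$. To do so, take $a\in\m$ outside these finitely many primes. Each of them contains $s_i-a^\nu$ for at most one $\nu\geq 1$, so some power of $a$ will serve.

Let $\fP$ be the preimage in $\wt T[[s]]$ of a prime $P\in\wt U$. By flatness, the modules $\Tor_i^{\wt B}(\wt B/I,\wt T_P)$ formed with $\Phi_\tau$ are the Koszul homology of $s-\tau$ on $\wt T[[s]]_\fP/(\Phi(I))$. By the choice of $\tau$, they vanish for $i\geq 1$.

Finally, suppose that $V(I)\cap \wt X$ has codimension at least $n$ and that $P\in\wt U$ maps to $\q\in V(I)$. The minimal free resolution of $\wt B_\q/I\wt B_\q$ has length between $n$ and $d$, and it remains exact and minimal over $\wt T_P$. As $\depth\wt T_P<n$, this contradicts the Auslander--Buchsbaum formula.
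\end{proof}

The last lemma of this section is needed only for excellence. We say that $\varphi$ is \emph{transversal} to a smooth locally closed subvariety $S$ of $\wt X$ if, at every $P\in\wt U$ mapping into $S$, the pullback map from the conormal space of $S$ to $\wh\Omega_{\wt T}\otimes\kappa(P)$ is injective.

\begin{lem}\label{transversal}
Suppose that $k$ has characteristic zero and that $U$ is regular. Let $C$ be a reduced closed subscheme of $\wt X$. All $\varphi$ in a dense open subset of $\mathcal H(B,X)$ are transversal to the smooth locus of $C$.
\end{lem}

\begin{proof}
Note that $\wt U$ is regular, since $T\to\wt T$ is a regular homomorphism. Let $\sigma:C'\to C$ be a resolution of singularities. Let $\mathcal C\subseteq T^*\wt X$ be the set of covectors $\xi$, at points $x\in C$, such that $\sigma^*\xi=0$ at some point over $x$. Since $\sigma$ is proper, $\mathcal C$ is a closed cone. It contains the conormal bundle of the smooth locus of $C$. Call $\varphi$ \emph{good} if at no geometric point of $\wt U$ does $\varphi^*$ kill a nonzero covector in $\mathcal C$. We show that the good maps form a dense open set.

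The derivations $\theta_a$ of Lemma~\ref{flow} give linear functions $\eta_a$ on $T^*X$ that embed it in $X\times\mathbb A^m$. Let $\mathfrak J\subseteq\wt B[\eta]$ be a homogeneous ideal defining $\mathcal C$ over $\wt X$. Cover $X$ by finitely many principal open sets $D(g)\subseteq X$. After replacing each $g$ by a power, we can choose $\omega_{g,a}\in\Omega_{B/k}$ such that $g\theta=\sum_a\theta(\omega_{g,a})\theta_a$ for every tangent vector $\theta$ of $X$. For each $g$, and each $D$ in a finite generating set of $\operatorname{Der}_k(T)$, put
$$\lambda_{g,D}=\sum_a(D\circ\varphi)(\omega_{g,a})\,\eta_a\in T[\eta].$$
Since $\wh\Omega_T$ is locally free on $U$, these forms all vanish at a covector $\xi$ exactly when $\varphi^*\xi=0$. So $\varphi$ is good if and only if some graded piece of positive degree of $\wt T[\eta]/(\varphi(\mathfrak J),\lambda_{g,D})$ has finite length. Such a piece is the cokernel of a matrix depending continuously on $\varphi$. This proves openness.

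By generic smoothness and Noetherian induction, $C$ is a finite disjoint union of smooth locally closed subvarieties $S$ with the following property: every point of $\sigma^{-1}(S)$ lies on a subvariety of $C'$ that is smooth over $S$. Every covector of $\mathcal C$ over $S$ is then conormal to $S$. It therefore suffices to find $\tau$ such that $\Phi_\tau$ is transversal to each $S$.

Let $\fP\not\supseteq\m$ be a prime of $\wt T[[s]]$ that maps into $S$. The ring $\wt T[[s]]_\fP$ is regular. By Lemma~\ref{family}(2), a minimal system $f$ of local equations of $S$ becomes part of a regular system of parameters in it. We now use Flenner's local Bertini theorem \cite[(4.1)]{Flenner}: if $x_1,\dots,x_l$ are nonunits of a local algebra over a field of characteristic zero, then a general linear combination of them lies in the symbolic square of no prime outside $V(x_1,\dots,x_l)$. Apply it to $s_i$ and a set of generators of $\m$, in the quotient of $\wt T[[s]]$ by the ideal of the closure of $S$ and by $s_1-\tau_1,\dots,s_{i-1}-\tau_{i-1}$. The coefficients can be taken in $k$, the same for all $S$, with that of $s_i$ equal to $1$. This gives $\tau_i\in\m$. In the end, $(\Phi(f),s-\tau)$ is part of a regular system of parameters at every $\fP$ as above that contains $s-\tau$. Hence $\Phi_\tau(f)$ is part of a regular system of parameters at the corresponding point of $\wt U$. By Lemma~\ref{jacobian}, $\Phi_\tau$ is transversal to $S$.
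\end{proof}

\section{Solving linear equations in the function field}

We begin with a Bertini lemma. Let $X$ be a smooth geometrically integral variety of dimension $d\ge2$, and let $\pi:Y\to X$ be an affine bundle of rank $r\ge1$. Let $L$ be the vector bundle on $X$ of functions of degree at most one on the fibers, and let $E=L/\mathcal O_X$.

For an $r$-tuple $h$ of sections of $L$, let $Z_h\subseteq Y$ be its zero scheme. Let $\Delta_h\in\Gamma(X,\det E)$ be the determinant of its linear parts, and let $G_h$ be the zero scheme of $\pi^*\Delta_h$ on $Z_h$. By Cramer's rule, $\pi$ maps $Z_h\setminus G_h$ isomorphically onto $X\setminus V(\Delta_h)$.

\begin{lem}\label{bertini}
Let $W\subseteq\Gamma(X,L)$ be a finite-dimensional subspace. Suppose that, over the algebraic closure of $k$, it maps onto $L/\m_x^2L$ and onto $L/\m_xL\oplus L/\m_{x'}L$ for all distinct closed points $x,x'$. Let $H$ be a translate of $W^r$ in $\Gamma(X,L)^r$, and fix finitely many closed sets $C\subseteq X$. Then for general $h\in H$:
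\begin{itemize}
\item[(1)] $\dim(Z_h\cap\pi^{-1}C)\le\dim C$ and $\dim(G_h\cap\pi^{-1}C)\le\dim C-1$ for each $C$;
\item[(2)] $Z_h$ is irreducible and birational to $X$;
\item[(3)] if $d\ge3$, then $G_h$ is geometrically irreducible and generically smooth.
\end{itemize}
\end{lem}

\begin{proof}
We may work over the algebraic closure, and we include $X$ among the sets $C$. Fix $y\in Y$ over $x\in X$. The condition $y\in Z_h$ has codimension $r$ in $H$. The condition $y\in G_h$ asks in addition that an $r\times r$ matrix be singular, and it defines an irreducible set of codimension $r+1$. Counting dimensions gives (1). Every component of $Z_h$ has dimension at least $d$, while $\dim G_h<d$ and $\Delta_h\ne0$ for general $h$. This gives (2).

The incidence scheme $\mathcal G=\{(y,h):y\in G_h\}$ is irreducible of dimension $\dim H+d-1$. Let $\mathcal G'$ be the open subset where the linear parts of $h$ have rank exactly $r-1$ and $\mathcal G\to H$ is smooth of relative dimension $d-1$. We claim that it is not empty. Choose local fiber coordinates $w_1,\dots,w_r$ vanishing at $y$. There is $h\in H$ with $h_i\equiv w_i$ modulo $\m_xL$ for $i<r$, and with $h_r=\alpha_0+\sum\alpha_iw_i$, where all $\alpha_i\in\m_x$ and $d\alpha_0,d\alpha_r$ are independent at $x$. At $y$ we have $dh_r=d\alpha_0$ and $d\Delta_h=d\alpha_r$. So $dh_1,\dots,dh_r,d\Delta_h$ are independent, which proves the claim. Since every component of $G_h$ has dimension at least $d-1$, a dimension count shows that for general $h$ the smooth fiber $\mathcal G'_h$ is dense in $G_h$.

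The scheme $\mathcal G'\times_H\mathcal G'$ has pure dimension $\dim H+2d-2$. Its open part where the two points have different images in $X$ is irreducible, because $W$ separates these images. On the complement, the second point lies on a line determined by the first point and $h$. So the complement has dimension at most $\dim H+d$, which is less than $\dim H+2d-2$ when $d\ge3$. Thus $\mathcal G'\times_H\mathcal G'$ is irreducible. It follows that the generic fiber of $\mathcal G'\to H$ is geometrically irreducible, and hence so is the general fiber \cite[9.7.7]{EGA}.
\end{proof}

The next proposition is the main step. It says that a Koszul equation with a solution in $T$ acquires a solution in $F$ after a small change in $\varphi$.

\begin{prop}\label{step}
Let $(B,X,\varphi)$ be a model, and let $0\le j\le d$. Let $\zeta\in K_{j-1}(u;B)$ be a cycle, and let $\omega\in K_j(\varphi(u);T)$ satisfy $\partial\omega=\varphi(\zeta)$. Fix an integer $N$ and finitely many closed sets $C\subseteq X$. Then there are a model $(B',X',\varphi')$, with $B\subseteq B'$ inducing a morphism $\pi:X'\to X$, and a closed set $D\subseteq X'$ such that:
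\begin{itemize}
\item[(1)] $\varphi'|_B\equiv\varphi\pmod{\m^N}$;
\item[(2)] some $w\in K_j(u;B')$ satisfies $\partial w=\zeta$ and $\varphi'(w)\equiv\omega\pmod{\m^N}$;
\item[(3)] $\pi$ is an open immersion on $X'\setminus D$, and for each $C$ we have $\dim\pi^{-1}C\le\dim C$ and $\dim(D\cap\pi^{-1}C)\le\dim C-1$;
\item[(4)] if $d\ge3$, then $\Pic X_K\to\Pic X'_K$ is onto for every field extension $K/k$.
\end{itemize}
\end{prop}

\begin{proof}
Let $w$ be a tuple of $\binom dj$ variables, regarded as an element of $K_j(u;B[w])$. The Koszul complex is locally split exact on $X$. So the equation $\partial w=\zeta$ defines an affine bundle $\pi:Y\to X$ of rank $r=\binom{d-1}j$. Let $B^+$ be the coordinate ring of the closure of $Y$ in $\Spec B[w]$. It is a domain in which $Y$ is the preimage of $X$.

The map $B[w]\to T$ given by $\varphi$ and $w\mapsto\omega$ sends $U$ into $Y$. So the ideal of $B^+$ vanishes in $T_P$ for every $P\in U$, and hence in $T$, since $\depth T>0$. We obtain $\psi:B^+\to T$. If $r=0$, then $(B^+,Y,\psi)$ is the required model, with $D=\emptyset$. Assume from now on that $r\geq1$.

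We first find formal equations for a section of $Y$. Let $b_1,\dots,b_m$ be a list consisting of $1$, algebra generators of $B$, and the coordinates of $w$. These elements generate the $k$-algebra $B^+$ and the bundle $L$. Take $\varepsilon$ for $(B^+,Y)$ from Lemma~\ref{flow}, and put $\Psi=\psi\circ\varepsilon:B^+\to T[[t]]$. Both $\psi$ and $\Psi$ extend to $B^+\otimes_{k[u]}k[[u]]$. For $f$ in this ring, let $\nabla f$ be the vector of linear coefficients of $\Psi(f)$.

By Lemma~\ref{start}(1), there are $s$ and $g_{il}\in k[[u]]$ with $\psi(u_i^sb_l-g_{il})=0$ for all $i,l$. Let $f_1,\dots,f_q$ consist of these differences together with generators of $\mathfrak k=\ker(k[[u]]\to T)$. Fix $P\in U$. We claim that modulo $P$ the vectors $\nabla f_1,\dots,\nabla f_q$ span a space of dimension at least $d+r-\mu(P)$.

They lie in the span $V$ of the $\nabla b_l$, which has dimension $d+r$ by the choice of $\varepsilon$. Some $\psi(u_i)$ is not in $P$. So the quotient of $V$ by the $\nabla(u_i^sb_l-g_{il})$ is spanned by $\nabla u_1,\dots,\nabla u_d$. The quotient of $V$ by all the $\nabla f_l$ is therefore a quotient of $\wh\Omega_{T'}\otimes\kappa(P)$, where $T'=k[[u]]/\mathfrak k$. The finite map $T'\to T$ is an isomorphism on punctured spectra, so this last space has dimension $\mu(P)$ by Lemma~\ref{jacobian}. The claim follows.

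Among $r$-tuples of linear combinations of the $\nabla f_l$, those that are dependent at $P$ thus have codimension at least $d-\mu(P)+1$. By $(*)$ this is at least $\dim T/P$. Lemma~\ref{general} now provides $k$-linear combinations $\wh h_1,\dots,\wh h_r$ of the $f_l$ such that the ideal $\mathfrak c$ of $r\times r$ minors of $(\nabla\wh h_i)$ contains some power $\m^a$. By construction $\psi(\wh h)=0$, and each $\wh h_i$ is a $k[[u]]$-linear combination of the $b_l$.

We next replace $\wh h$ by algebraic equations. Let $\nu$ be a large integer, and let $h^0$ be obtained from $\wh h$ by truncating its coefficients modulo $(u)^\nu$. Let $W$ be the $k$-span of the elements $u_i^\nu vb_l$, where $v$ runs over $1$ and the algebra generators of $B$. Since $X$ misses $V(u)$, the space $W$ satisfies the hypothesis of Lemma~\ref{bertini}. Choose $h\in h^0+W^r$ general.

We have $\Psi(h)\equiv\Psi(\wh h)$ modulo $(\m,t)^\nu$. So the constant term of $\Psi(h)$ has entries in $\m^\nu$, and its Jacobian minors at $t=0$ again generate $\mathfrak c$. By Lemma~\ref{tougeron}, $\Psi(h)$ has a zero $\tau$ with entries in $\m^{\nu-2a}$. Let $\psi':B^+\to T$ be $\Psi$ evaluated at $\tau$. Then $\psi'(h)=0$ and $\psi'\equiv\psi\pmod{\m^{\nu-2a}}$. For large $\nu$, the map $\psi'$ sends $U$ into $Y$, and the Jacobian minors of $\Psi(h)$ at $\tau$ still generate $\mathfrak c$. Hence $dh_1,\dots,dh_r$ are independent along the image of $U$. In other words, $\psi'$ sends $U$ into the smooth locus $X'$ of $Z_h$.

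Let $B'$ be the quotient of $B^+$ by the prime ideal of the irreducible set $Z_h$. By Lemma~\ref{bertini}(2) we have $B\subseteq B'\subseteq F$, and $X'$ is open in $\Spec B'$. As before, $\depth T>0$ implies that $\psi'$ factors through a map $\varphi':B'\to T$. For large $\nu$ this gives a model satisfying (1) and (2). With $D=G_h\cap X'$, statement (3) follows from Lemma~\ref{bertini}(1).

For (4), the complement of $D_K$ in the smooth variety $X'_K$ is an open subset of $X_K$. So $\Pic X'_K$ is generated by the image of $\Pic X_K$ and the components of $D_K$. By Lemma~\ref{bertini}(3), the divisor of the section $\pi^*\Delta_h$ on $X'_K$ is either zero or a single prime divisor with multiplicity one. Its class is $\pi^*\det E$, which proves (4).
\end{proof}

\section{Local rings with prescribed completion}

We now drop the assumption that the ground field is countable.

\begin{thm}\label{main}
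Let $k$ be an infinite perfect field. Let $T$ be a complete local $k$-algebra with residue field $k$ and positive depth. Let $A$ be a regular local ring, essentially of finite type over $k$ with residue field $k$, whose dimension $d$ satisfies $(*)$. Then $A$ is finitely dominated by a local domain $R$ with the following properties.
\begin{itemize}
\item[(1)] $\wh R\cong T$ as $k$-algebras.
\item[(2)] For every nonmaximal prime $\p$, the ring $R_\p$ is regular and essentially of finite type over $k$.
\item[(3)] If $\depth T\ge2$, then $R$ is a unique factorization domain.
\item[(4)] If $k$ has characteristic zero and $T_P$ is regular for every nonmaximal prime $P$, then $R$ has geometrically regular formal fibers. If also $T$ is equidimensional, then $R$ is excellent.
\end{itemize}
\end{thm}

\begin{proof}
The ring $A$ is the localization of a smooth affine domain at a maximal ideal generated by $d$ elements. These data, and equations for $T$, are defined over a countable infinite perfect subfield. We change notation and call this subfield $k$ and the given field $K$. The given rings are then $(B_0\otimes_kK)_{(u)}$ and $T_K=K[[z]]/(\mathfrak b)$, with $B_0$, $u$ and $T$ as in Section 3.

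The hypotheses descend along the flat map $T\to T_K$. Indeed, the two rings have the same dimension and depth, and regularity on the punctured spectrum descends. Each $P\in U$ is the contraction of a prime $Q$ with $\dim T_K/Q=\dim T/P$, and $\mu(Q)=\mu(P)$ by Lemma~\ref{jacobian}.

\smallskip
{\it The construction.} We build models $(B_i,X_i,\varphi_i)$ with $B_0\subseteq B_1\subseteq\cdots$, beginning with $X_0=\Spec B_0\setminus V(u)$ and $\varphi_0$. There are three kinds of tasks.
\begin{itemize}
\item[(a)] For each element of a fixed basis of each $\mathcal Z_j$, produce a cycle in some $K_j(u;B_i)$ that maps to it.
\item[(b)] For each cycle in $K_{j-1}(u;B_i)$ whose image modulo $\m^c$ lies in $\mathcal B_{j-1}$, make it a boundary over a later ring.
\item[(c)] For each ideal $I$ of $\wt B_i$, make some later $\varphi_l$ lie in the dense open set of Lemma~\ref{tor} for the ideal $I\wt B_l$. In the situation of (4), make it also lie in the dense open set of Lemma~\ref{transversal} for the reduced scheme $V(I\wt B_l)\cap\wt X_l$.
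\end{itemize}
All changes to the maps will be trivial modulo $\m^{c'}$, so the images modulo $\m^c$ in (a) and (b) never change. Each model contributes countably many tasks. We schedule them so that each is eventually treated, with one task of type (a) or (b) and one of type (c) at each step.

We also keep closed sets $D_1,\dots,D_i$ in $X_i$, which we pull back to later models under the same names. We require that any $s$ of them meet in dimension at most $d-s$, and that any $n$ of them have empty intersection.

Step $i+1$ has three parts. First, apply Proposition~\ref{step} to carry out the scheduled task (a) or (b); the required $\omega$ exists by Lemma~\ref{start}(2). For the sets $C$ take $X_i$ and all intersections of the $D_l$, and let $D_{i+1}$ be the new set $D$. The dimension bounds persist. Second, the $n$-fold intersections of $D_1,\dots,D_{i+1}$ have codimension at least $n$. By Lemma~\ref{tor}, after an arbitrarily small change of the map, the image of $U$ misses them, and we delete them from the open set. Third, carry out the scheduled task (c) by another small change. The result is $(B_{i+1},X_{i+1},\varphi_{i+1})$.

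At each step we choose an integer $N_i\ge c'$, with $N_i>N_{i-1}$, so large that every map $B_i\to T$ congruent to $\varphi_i$ modulo $\m^{N_i}$ satisfies the finitely many open conditions imposed so far. These include membership in $\mathcal H(B_i,X_i)$. We make step $i+1$ so small that $\varphi_{i+1}|_{B_i}\equiv\varphi_i\pmod{\m^{N_i}}$.

The maps converge to a homomorphism $\varphi:B_\infty=\bigcup B_i\to T$ that satisfies all the open conditions. By (a), (b) and Lemma~\ref{start}(2), the maps $H_j(u;B_\infty)\to H_j(u;T)$ are bijective.

Let $R$ be the localization of $B_\infty\otimes_kK$ at the contraction of the maximal ideal of $T_K$. It is a quasilocal domain birationally dominating $A$. Since the modules $H_j(u;T)$ have finite length, we have $H_j(u;T_K)=H_j(u;T)\otimes_kK$. In particular $(B_\infty\otimes K)/(u)$ is already local, so localizing does not affect Koszul homology. Thus $H_j(u;R)\to H_j(u;T_K)$ is bijective for all $j$.

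\smallskip
{\it Proof of {\rm(1)} and {\rm(2)}.} Let $P$ be a nonmaximal prime of $T_K$, and let $\p$ be its contraction to $R$. The point $P$ maps into every $X_{i,K}$, and it lies over at most $n-1$ of the sets $D_l$. By Proposition~\ref{step}(3), the local rings of the $X_{i,K}$ at its images are eventually constant. Hence for all large $i$,
$$R_\p=(B_i\otimes K)_{\q_i},\qquad\text{where }\q_i=\p\cap(B_i\otimes K)\in X_{i,K}.$$

Fix such an $i$. The ideal $\q_i$ is extended from an ideal $I$ of $B_i\otimes K'$, for some finitely generated subextension $K'$ of $K/k$. Embed $K'$ in $\wt k$, and let $l\ge i$ be the step at which task (c) was carried out for $I\wt B_i$. The maps $T_{K'}\to\wt T$ and $T_{K'}\to T_K$ are faithfully flat, and under each the maximal ideal extends to the maximal ideal. So the finite length of $\Tor_1$ descends from $\wt k$ to $K'$ and ascends to $K$. That is,
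$$\Tor_1^{B_l\otimes K}\big((B_l\otimes K)/\q_i(B_l\otimes K),\,T_K\big)$$
has finite length. Localizing at $P$ gives $\Tor_1^{R_\p}(\kappa(\p),(T_K)_P)=0$. Since $R_\p$ is Noetherian, the local flatness criterion shows that $(T_K)_P$ is flat over $R_\p$.

By Lemma~\ref{criterion}, $R$ is Noetherian with completion $T_K$. It finitely dominates $A$, since $R/uR=T_K/uT_K$. Every nonmaximal prime of $R$ is the contraction of a nonmaximal prime of $T_K$, so (2) holds as well.

\smallskip
{\it Proof of {\rm(3)}.} Here $n\ge2$, so $d\ge4$. The punctured spectrum $V$ of $R$ maps to every $X_{i,K}$. Restriction to an open subset of a smooth variety is onto on Picard groups. So by Proposition~\ref{step}(4), every line bundle on $X_{i,K}$ is pulled back from $\Spec(B_0\otimes K)$. Since $R$ is a local $B_0\otimes K$-algebra, every such line bundle becomes trivial on $V$.

Let $\p$ be a height one prime of $R$. For large $i$ we have $\p=\q_iR$ and $R_\p=(B_i\otimes K)_{\q_i}$. Then $\q_i$ has height one, so it defines an invertible ideal sheaf on $X_{i,K}$. Hence $\p$ is generated on $V$ by a single element $f\in\Gamma(V,\mathcal O_V)$. As $\depth R\ge2$, we have $f\in R$, and $R/fR$ has positive depth. The ideals $\p$ and $fR$ agree on $V$, and neither has the maximal ideal as an associated prime. So $\p=fR$, and $R$ is factorial.

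\smallskip
{\it Proof of {\rm(4)}.} Let $P$, $\p$, $I$, $K'$ and $l$ be as in the proof of (1). Let $P'$ be the contraction of $P$ to $T_{K'}$, and $\q'$ its contraction to $B_l\otimes K'$. The ring $R_\p$ is faithfully flat over $(B_l\otimes K')_{\q'}$, and $I$ generates the maximal ideal of $R_\p$. So $I$ generates the maximal ideal of $(B_l\otimes K')_{\q'}$. Choose regular parameters $f_1,\dots,f_h$ of this ring; they generate $\p R_\p$.

A prime of $\wt T$ over $P'$ maps to a point of $V(I\wt B_l)$ lying over the generic point $\q'$. This is a smooth point, and the $f_i$ are minimal local equations there. By (c), their differentials are independent at that prime of $\wt T$. Linear independence is unaffected by field extension, so the differentials are independent at $P'$, and then at $P$. Hence the $f_i$ are part of a regular system of parameters of the regular ring $(T_K)_P$, and $(T_K)_P/\p(T_K)_P$ is regular.

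The closed fiber is a field. So all formal fibers are regular, and geometrically so in characteristic zero. If $T_K$ is equidimensional, then $R$ is also universally catenary \cite[Theorem 31.6]{Mat}, and hence excellent.
\end{proof}

\begin{rem}
By faithful flatness, $R=F\cap T$, where $F$ is the quotient field of $A$. If $d\ge\edim T$, then the general forms $\ell_i$ of Lemma~\ref{start} generate $\m$, and taking $c'\geq2$ makes $\wh A\to T$ surjective. In this case $R=F\cap(\wh A/I)$, and the associated primes of $I$ lie in the generic formal fiber of $A$. So $R$ has the same form as the one-dimensional rings of \cite{HRS}.
\end{rem}

\begin{rem}
If $k$ is algebraically closed, then $A$ need not be regular. The exceptional divisor of the normalized blowup of its maximal ideal contains a closed point at which the blowup is smooth. The theorem applies to the local ring at that point.
\end{rem}

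\section{Bounds and examples}

In this section $k$ is an infinite perfect field and $T$ is a complete local $k$-algebra with residue field $k$. The ring $A$ is regular local of dimension $d$, essentially of finite type over $k$, with residue field $k$. We first show that a bound such as $(*)$ cannot be avoided.

\begin{prop}\label{necessary}
Let $R$ be a local $k$-domain with completion $T$ whose quotient field has transcendence degree $d$ over $k$. If $R_\p$ is regular for every nonmaximal prime $\p$, then $\mu(P)\le d$ for every nonmaximal prime $P$ of $T$.
\end{prop}

\begin{proof}
Let $\p=P\cap R$. Elements of $R$ generate the maximal ideal of $T$, so $\Omega_{R/k}\otimes T\to\wh\Omega_T$ is onto. Since $k$ is perfect, $\dim\Omega_{\kappa(\p)/k}\le\trdeg_k\kappa(\p)$. By Lemma~\ref{jacobian} and the regularity of $R_\p$,
$$\mu(P)\le\edim R_\p+\dim\Omega_{\kappa(\p)/k}\le\operatorname{ht}\p+\trdeg_k\kappa(\p)\le d.$$
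The last step is the dimension inequality \cite[Theorem 15.5]{Mat}.
\end{proof}

Thus, for $T$ of positive depth, the least $d$ for which a ring satisfying (1) and (2) of Theorem~\ref{main} exists lies between $\delta(T)$ and $\delta(T)+\dim T$. In dimension one we can be exact.

\begin{cor}\label{dimone}
Let $\dim T=1$ and $d\ge2$. The following are equivalent.
\begin{itemize}
\item[(1)] $T$ is the completion of a local ring birationally dominating $A$.
\item[(2)] $T$ is Cohen--Macaulay, and $\edim T_P\le d-1$ for every minimal prime $P$.
\end{itemize}
\end{cor}

\begin{proof}
The only proper localization of a one-dimensional local domain is a field, so (1) implies (2) by Proposition~\ref{necessary}. Conversely, (2) gives $(*)$.
\end{proof}

For the idealization $T=k[[t]]\ltimes k[[t]]^m$, condition (2) says that $\edim T\le d$. This is the bound for stable rings found in \cite{Olb}. The next corollary shows that Heitmann's criterion \cite{Heit93} does not change when the factorial ring is required to lie in a rational function field.

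\begin{cor}
The following are equivalent.
\begin{itemize}
\item[(1)] $T$ is the completion of a factorial local ring.
\item[(2)] For some $d$, $T$ is the completion of a factorial local ring birationally dominating $k[x_1,\dots,x_d]_{(x_1,\dots,x_d)}$.
\item[(3)] $T$ is a field, a discrete valuation ring, or has depth at least two.
\end{itemize}
\end{cor}

\begin{proof}
That (2) implies (1) is clear, and (1) implies (3) by Serre's normality criterion. Assume (3). For a field or a discrete valuation ring, the localized polynomial ring itself will do, with $d=0$ or $1$. Otherwise apply Theorem~\ref{main} with $d=\delta(T)+\dim T$.
\end{proof}

\begin{cor}\label{excellent}
Suppose that $k$ has characteristic zero, that $T$ has dimension $n\ge1$ and is regular on its punctured spectrum, and that $d\ge2n$.
\begin{itemize}
\item[(1)] $T$ is the completion of an excellent local ring birationally dominating $A$ if and only if $T$ is reduced and equidimensional.
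\item[(2)] This ring can be chosen factorial if and only if $T$ is normal.
\end{itemize}
\end{cor}

\begin{proof}
The conditions are necessary by the standard properties of excellent rings. Conversely, $\mu(P)=\dim T_P+\dim T/P\le n$ for every nonmaximal $P$, so $(*)$ holds and Theorem~\ref{main} applies. If $T$ is normal, then either $\depth T\ge2$, or $T$ and $R$ are discrete valuation rings.
\end{proof}

\begin{exmp}\label{examples}
In each case $A$ may be a polynomial ring localized at the origin, or the local ring at a smooth rational point of any other variety of the stated dimension.

(1) Take $T=k[[x,y,z]]/(z^2)$ and $d=4$. Then $R$ is an analytically ramified two-dimensional factorial domain.

(2) Take $T=k[[x,y,z,w]]/(xy,xz)$ and $d=6$. This ring has depth two and is not equidimensional. So $R$ is a three-dimensional factorial domain that is not universally catenary, and $R[X]$ is not catenary \cite[Theorem 31.7]{Mat}. In particular there is a non-catenary Noetherian factorial domain between $k[x_1,\dots,x_7]$ and its quotient field.

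(3) Take $k=\mathbb Q$, $T=k[[x^3,x^2y,xy^2,y^3]]$ and $d=4$. Then $R$ is an excellent two-dimensional factorial domain that is Cohen--Macaulay but not Gorenstein. By Murthy's theorem \cite{Murthy}, it has no canonical module.
\end{exmp}

\begin{rem}
Corollary~\ref{excellent} has no analogue in characteristic $p$. An excellent local ring $R$ with residue field $k$ that birationally dominates $A$ is finite over $R^p$. Its quotient field $F$ then satisfies $[F:F^p]=p^{\dim R}$ by \cite{Kunz}, and this forces $\dim R=d$.
\end{rem}

\end{document}
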